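# Self-similar fragmentations with an exchangeable time reversal, and the branching processes behind them

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Goldschmidt showed that the genealogy of the terminal population of a Yule process is a self-similar fragmentation whose time reversal is an exchangeable coagulation. We extend their theorem to a family of continuous-state branching processes, answering a question of Dong, Goldschmidt and Martin. We then classify all self-similar fragmentations with conservative dislocations whose genealogy is exchangeable backwards in time. They are the size-biased $\mathrm{PD}(\alpha,1-\alpha)$ fragmentations and the height fragmentations of the stable trees, started from Gibbs laws. Finally, we determine all Markov branching processes with a non-degenerate martingale limit for which the Bertoin–Goldschmidt theorem holds.

## 1. Introduction

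### 1.1 Previous results

Let
$$\mathcal A=\{-1,-\tfrac12,-\tfrac13,\dots\}\cup[0,1).$$
For $\alpha\in\mathcal A$, let $D_\alpha$ be the Poisson–Dirichlet law $\mathrm{PD}(\alpha,1-\alpha)$. For $\alpha=-1/k$ this is the ranked Dirichlet law with $k+1$ parameters equal to $1/k$. Let $(X^\alpha(n))_{n\ge0}$ be the chain which at each step splits a size-biased fragment according to $D_\alpha$.

Bertoin and Goldschmidt [4] treated $\alpha\le0$. They showed that, for Dirichlet or Poisson–Dirichlet initial laws, the reversed chain merges fragments chosen without regard to their masses. Their main theorems identify the chain, run by a Poisson clock, with the genealogy of a branching process. This is the Yule process with $k+1$ children when $\alpha=-1/k$, and the continuous-state Yule process when $\alpha=0$. These results extend a theorem of Kendall [13].

Dong, Goldschmidt and Martin [6] extended the duality to $0<\alpha<1$. About the branching representation they wrote: "We do not see any way to generalize those results to the case $\alpha>0$" [6, Section 4].

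James [11] extended this duality, and Pitman's earlier one [16], to initial laws built from generalized gamma subordinators. His coagulation may depend on the current state through its diversity. Ho, James and Lau [10] studied these operators on stable Gibbs laws, and James [12] constructed fixed-time dualities from compositions of general subordinators.

These works construct examples. To my knowledge, neither a branching representation for $\alpha>0$ nor a classification was known.

### 1.2 The branching representation

Consider a continuous-state branching process (CSBP) with $E_y e^{-vY_t}=e^{-yU_t(v)}$, where $\partial_tU_t=\Psi(U_t)$ and $m=\Psi'(0)\in(0,\infty)$. Its genealogy is given by a flow of subordinators $S_{s,t}$ [5]. These have Laplace exponents $U_{t-s}$, are independent over disjoint time intervals, and satisfy $S_{r,t}=S_{s,t}\circ S_{r,s}$. We have $Y_t=S_{0,t}(Y_0)$. The ancestor at time $s$ of the individual $z$ at time $t$ is $\inf\{y:S_{s,t}(y)\ge z\}$.

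The martingale limits $W_s(y)=\lim_t e^{-mt}S_{s,t}(y)$ define subordinators with $W_s=W_t\circ S_{s,t}$. As in [4], put $W=W_0(Y_0)$, and let $G(t)$ be the ranked jumps of $W_t$ on $[0,Y_t]$. Thus $G(t)$ splits the terminal population $W$ according to ancestors at time $t$. For a Galton–Watson process, $G(t)$ likewise lists the nonzero contributions to $W=\lim e^{-mt}Y_t$ of the individuals alive at time $t$.

Put
$$\Psi_\alpha(v)=1+\alpha v-(1+\alpha v)^{1-1/\alpha},\qquad \Psi_0(v)=1-e^{-v}.$$
For $0<\alpha<1$, the CSBP with $\Psi=\Psi_\alpha$ grows at speed $\alpha Y$ and jumps at rate $Y$. Its jumps are gamma distributed with shape $(1-\alpha)/\alpha$ and scale $\alpha$. For $\alpha=0$ it is the continuous-state Yule process.

**Theorem A.** *Let $0<\alpha<1$ and $\Psi=\Psi_\alpha$, with $Y_0>0$ independent of the flow.*

1. *Given $W=w$, the process $(G(\log(1+r)))_{r\ge0}$ has the finite-dimensional laws of $(wX^\alpha(N_{wr}))_{r\ge0}$. Here $N$ is an independent standard Poisson process, and $X^\alpha(0)$ has the conditional law of $G(0)/w$.*
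2. *If $Y_0$ is gamma with shape $\theta/\alpha>0$ and scale $\alpha$, this initial law is $\mathrm{PD}(\alpha,\theta)$.*
3. *Given $W$, the jump times of $r\mapsto Y_{\log(1+r)}$ form a Poisson process of rate $W$.*

### 1.3 The classification

Let $\mathcal S=\{x_1\ge x_2\ge\dots\ge0:\sum x_i\le1\}$. A self-similar fragmentation $X$ [2, 3] is specified by:

- an index $\beta\in\mathbb R$;
- an erosion coefficient $c\ge0$;
- a dislocation measure $\nu$ on $\mathcal S\setminus\{(1,0,\dots)\}$, possibly infinite, with $\int(1-x_1)\,d\nu<\infty$.

Fragments evolve independently, and a fragment of mass $x$ evolves as $xX(x^\beta\,\cdot)$. We write $P_x$ for its law. The measure $\nu$ is *conservative* if $\sum x_i=1$ holds $\nu$-almost everywhere.

Rank the fragments of positive mass at time $t$, breaking ties uniformly at random. For $s<t$, let $A_{s,t}$ be the partition of their indices according to their ancestor at time $s$.

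**Definition.** $X$ is *neutral* if, for all $s<t$, the partition $A_{s,t}$ is exchangeable conditionally on $X(t)$.

The conditional law may depend on $s$, $t$ and $X(t)$ in any way.

For $p\in[1,\infty)^n$, write
$$|p|=\sum_j p_j,\qquad m_p(x)=\sum_{i_1,\dots,i_n\text{ distinct}}x_{i_1}^{p_1}\cdots x_{i_n}^{p_n},\qquad \Gamma_\alpha(p)=\prod_j\Gamma(p_j-\alpha).$$
For $\alpha<1$, a law $\mu$ on $\mathcal S$ is *$\alpha$-Gibbs* if, for integer vectors $p$, the ratio $\int m_p\,d\mu/\Gamma_\alpha(p)$ depends only on $n$ and $|p|$. When the total mass is one, these are the Gibbs partitions of Gnedin and Pitman [8]. They include $\mathrm{PD}(\alpha,\theta)$. A single unit mass is $\alpha$-Gibbs for every $\alpha$.

For $\frac12<\alpha<1$, let $\nu_\alpha(dx)=E[T;\Delta/T\in dx]$, where $\Delta$ lists the ranked jumps on $[0,1]$ of a subordinator with exponent $\lambda^\alpha$, and $T$ is their sum. Let $\nu_{1/2}$ be the conservative binary measure with density $(x_1(1-x_1))^{-3/2}$ on $[\frac12,1)$. Up to constants, these are the dislocation measures obtained by cutting the stable tree of index $1/\alpha$ at increasing heights. That fragmentation has index $\alpha-1$ and no erosion [2, 15].

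**Theorem B.** *Let $\beta\in\mathbb R$ and $c\ge0$, let $\nu\neq0$ be conservative, and let $X(0)$ have any law $\mu\ne\delta_0$ on $\mathcal S$. The following are equivalent.*

*(a) $X$ is neutral.*

*(b) For some $\varepsilon>0$, $A_{s,t}$ is exchangeable given $X(t)$ whenever $0\le s<t<\varepsilon$.*

*(c) We have $c=0$, and there is an $\alpha$ such that $\mu$ is $\alpha$-Gibbs and one of the following holds:*

- *(I) $\alpha\in\mathcal A$, $\beta=1$, and $\nu$ is a multiple of $D_\alpha$;*
- *(II) $\frac12\le\alpha<1$, $\beta=\alpha-1$, and $\nu$ is a multiple of $\nu_\alpha$.*

Say that the time reversal of $X$ is an *exchangeable coagulation* if $X$ is neutral and its total mass is constant. In that case $X(s)$ is obtained by merging the fragments of $X(t)$ according to $A_{s,t}$. Constant mass forces $c=0$ and $\nu$ conservative, and the processes in (II) lose mass. Theorem B therefore gives the following, with no assumption on the characteristics.

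**Corollary.** *The time reversal of a non-constant self-similar fragmentation is an exchangeable coagulation if and only if $c=0$, (I) holds, and the initial law is $\alpha$-Gibbs.*

**Theorem C.** *Let $Y$ be a continuous-time Galton–Watson process started from $1$, or a non-deterministic CSBP started from a constant $Y_0>0$. Assume $EY_t=Y_0e^{mt}$ with $0<m<\infty$, and $EW=Y_0$. There is a deterministic increasing homeomorphism $\tau$ of $[0,\infty)$ such that $G\circ\tau$, with its ancestry, is a self-similar fragmentation if and only if $Y$ is one of the following:*

- *a linear birth-and-death process or a Feller diffusion;*
- *a Yule process with $k+1$ children;*
- *the CSBP with $\Psi=\Psi_\alpha$ for some $0\le\alpha<1$, up to linear changes of time and mass.*

The main new statements are Theorems A and C and the implication (b)⇒(c) of Theorem B. The implication (c)⇒(a) overlaps with [4, 6, 10, 11] in case (I), and rests on the branching property of Lévy trees [7] in case (II).

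Conservativity cannot be dropped from Theorem B: raising all masses in (I) to a power greater than one preserves neutrality and self-similarity. Two classical dualities lie outside the classification. Pitman's fragmentation [16] is time-inhomogeneous, and the additive coalescent [1] merges at mass-dependent rates.

## 2. Moments

Define
$$f(x,u;p)=E_x\,m_p(X(u))=x^{|p|}f(1,ux^\beta;p),\qquad F(s;p)=E_\mu\,m_p(X(s)),$$
$$M(p)=\int m_p\,d\nu\quad(n\ge2),\qquad \kappa(p)=cp+\int\Big(1-\sum_i x_i^p\Big)d\nu\quad(n=1).$$

We have $m_p\le1$, and $m_p\le2(1-x_1)$ when $n\ge2$. These bounds also hold for $|m_p|$ when $\operatorname{Re}p_j\ge1$. Hence $F(s;\cdot)$ and $M$ are symmetric, bounded and continuous on $[1,\infty)^n$, and analytic in its interior.

For a partition $\rho$ of $\{1,\dots,n\}$, put
$$C^{s,t}_\rho(p)=E\sum_{i_1,\dots,i_n\text{ distinct}}\prod_jX_{i_j}(t)^{p_j}\;\mathbf 1\{A_{s,t}\text{ induces }\rho\text{ on }(i_1,\dots,i_n)\}.$$
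If $\rho$ has blocks $B_1,\dots,B_k$, and $p_B=(p_j)_{j\in B}$, the branching property gives
$$C_\rho^{s,s+u}(p)=E\sum_{i_1,\dots,i_k\text{ distinct}}\ \prod_{l=1}^k f(X_{i_l}(s),u;p_{B_l}).\tag{1}$$

The power sums $\sum_i x_i^k$, for integers $k\ge2$, are continuous on the compact space $\mathcal S$ and separate its points. So polynomials in them determine finite measures on $\mathcal S$.

**Lemma 1.** *$A_{s,t}$ is exchangeable given $X(t)$ if and only if every $C^{s,t}_\rho(p)$ is symmetric in $p$.*

*Proof.* For a tuple $\mathbf i$ of distinct indices, let $q_\rho(\mathbf i)$ be the conditional probability, given $X(t)$, that $A_{s,t}$ induces $\rho$ on $\mathbf i$. Under exchangeability it does not depend on $\mathbf i$. Then $C_\rho(p)=E[q_\rho\, m_p(X(t))]$ is symmetric.

Conversely, suppose all the $C_\rho$ are symmetric. Inserting the factor $\sum_iX_i(t)^k$ in the expectation defining $C_\rho(p)$ gives
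$$\sum_jC_\rho(p+ke_j)+\sum_{\rho'}C_{\rho'}(p,k),$$
where $\rho'$ runs over the extensions of $\rho$ to $\{1,\dots,n+1\}$. This is again symmetric in $p$. By induction, symmetry survives the insertion of any product of power sums.

It follows that, almost surely, the finite measure
$$\sum_{\mathbf i}q_\rho(\mathbf i)\,X_{i_1}(t)\cdots X_{i_n}(t)\,\delta_{(X_{i_1}(t),\dots,X_{i_n}(t))}$$
has symmetric moments, and so is symmetric. By the tie-breaking rule, $q_\rho(\mathbf i)$ depends on $\mathbf i$ only through the corresponding masses. Hence it is invariant under reordering $\mathbf i$. Taking $\mathbf i=(1,\dots,n)$ gives exchangeability. ∎

Set $p_*=2+|\beta|$.

**Lemma 2.** *Suppose all $p_j>p_*$. For $n=1$, the ratio $(1-f(1,u;p))/u$ is bounded on $u>0$ and tends to $\kappa(p)$ as $u\downarrow0$. For $n\ge2$, the ratio $f(1,u;p)/u$ is bounded and tends to $M(p)$.*

*Proof.* We use the partition-valued construction of [3, Chapter 3]. One starts from the homogeneous fragmentation of $\mathbb N$ with characteristics $(c,\nu)$ and runs the clock of each block at speed $(\text{mass})^\beta$. Let $Z_j(u)$ be the mass of the block containing $j$. Then
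$$f(1,u;p)=E\Big[\prod_jZ_j(u)^{p_j-1};\ 1,\dots,n\text{ are in different blocks at time }u\Big].\tag{2}$$

Let $n=1$. In the homogeneous process the tagged mass is $e^{-\xi}$, where $\xi$ is a possibly killed subordinator with $Ee^{-(p-1)\xi_v}=e^{-v\kappa(p)}$. Stop the uniformly integrable martingale
$$e^{-(p-1)\xi_v}+\kappa(p)\int_0^ve^{-(p-1)\xi_w}dw$$
at the homogeneous time corresponding to $u$. This gives
$$1-f(1,u;p)=\kappa(p)\int_0^uE[Z_1(w)^{p-1+\beta}]\,dw.$$
The integrand is at most $1$ and tends to $1$ as $w\downarrow0$.

Let $n\ge2$, and let $R$ be the first time at which $1,\dots,n$ are not all in one block. In the Poisson construction of the homogeneous process, the partitions $\pi$ that split $\{1,\dots,n\}$ arrive with a finite intensity $k_n(d\pi)$. This is the restriction to such $\pi$ of the paintbox mixture directed by $\nu$, plus the erosion measure. The Markov property at the first arrival and the time change give
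$$f(1,u;p)=\int_0^uE\Big[\mathbf 1_{\{w<R\}}Z_1(w)^\beta\int H(u-w,Z_1(w),\pi)\,k_n(d\pi)\Big]dw.$$
Here $H(v,x,\pi)$ is the expectation in (2) at time $v$, for the process started from $\pi$ with all masses multiplied by $x$. By scaling,
$$H(v,x,\pi)=x^{|p|-n}H(vx^\beta,1,\pi)\le x^{|p|-n}.$$
So the expression inside the expectation is at most the total mass of $k_n$.

By right-continuity at time $0$ and dominated convergence, $f(1,u;p)/u$ tends to $\int H(0,1,\pi)\,k_n(d\pi)$. The paintbox part of this integral is $M(p)$. The erosion part vanishes because singletons have mass zero. ∎

Apply Lemma 2 and dominated convergence in (1), with all exponents greater than $p_*$. For $k\ge2$ and $\rho=\{\{1,\dots,k\},\{k+1\},\dots,\{n\}\}$, we get
$$\lim_{u\downarrow0}u^{-1}C^{s,s+u}_\rho(p)=M(p_1,\dots,p_k)\,F(s;p_1+\dots+p_k+\beta,\,p_{k+1},\dots,p_n).\tag{3}$$
Summing (1) over the two partitions of $\{1,2\}$ gives the right derivative
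$$\partial_s^+F(s;p,q)=-\kappa(p)F(s;p+\beta,q)-\kappa(q)F(s;p,q+\beta)+M(p,q)F(s;p+q+\beta).\tag{4}$$

## 3. Proof of Theorem B: necessity

Clearly (a) implies (b). Assume (b). By Lemma 1, for every $s\in[0,\varepsilon)$:

$(\ast)$ *The right side of (3) is symmetric in $(p_1,\dots,p_n)\in(p_*,\infty)^n$.*

Since $\nu$ is nonzero and conservative, $M(p,q)>0$. By (3) at time $0$ with $k=n=2$, there is an $s_0\in(0,\varepsilon)$ at which $X$ has at least two fragments with positive probability. Thus $F(s_0;p,q)>0$ for all $p,q$.

Conservativity also gives
$$M(p)=\sum_{j=1}^nM(p+e_j)+M(p,1),\qquad n\ge2.\tag{5}$$

### Step 1. Product form

Write $F=F(s_0;\cdot)$. By $(\ast)$, the positive analytic function
$$\Sigma(p,q,r)=M(p,q)F(p+q+\beta,r)$$
is symmetric. Apply $(\partial_p-\partial_q)(\partial_q-\partial_r)(\partial_r-\partial_p)$ to $\log\Sigma$. The result is an alternating function of $(p,q,r)$. The operator kills the term $\log F$, so the result equals
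$$-(\partial_p-\partial_q)\partial_p\partial_q\log M(p,q).$$
An alternating function that does not depend on $r$ is zero, as one sees by taking $r=p$.

So $\partial_p\partial_q\log M$ is a function of $p+q$. Integrating and using the symmetry of $M$, we find
$$M(p,q)=\frac{g(p)g(q)}{\tilde g(p+q)},$$
with $g$ and $\tilde g$ positive and smooth on $(p_*,\infty)$ and $(2p_*,\infty)$ respectively.

The symmetric function $\Sigma/(g(p)g(q)g(r))$ depends only on $(p+q,r)$. Its three partial derivatives are therefore equal, so it depends only on $p+q+r$. Hence, for some positive function $V$,
$$F(x,r)=\tilde g(x-\beta)\,g(r)\,V(x+r),\qquad x>2p_*+\beta,\quad r>p_*.$$
Since $F$ is symmetric, $\tilde g(x-\beta)/g(x)$ is constant. After rescaling $V$, we have $F(x,r)=g(x)g(r)V(x+r)$.

Now let $p\in(p_*,\infty)^n$ with $n\ge2$. By $(\ast)$, $M(p)F(|p|+\beta,r)$ is symmetric in $(p_1,\dots,p_n,r)$. Divide it by the symmetric function $g(r)V(|p|+r+\beta)\prod_j g(p_j)$. The quotient is symmetric and does not depend on $r$, so it is constant. Thus
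$$M(p)=c_n\,\frac{\prod_jg(p_j)}{g(|p|+\beta)},\qquad c_2>0,\quad c_n\ge0.\tag{6}$$

### Step 2. The weights are gamma functions

This step adapts to real exponents the consistency argument for Gibbs weights used in [8, 14].

By (6), for $r>p_*$ the ratio $M(p,q,r)/(g(p)g(q))$ depends only on $(p+q,r)$. By analyticity and continuity in $r$, this remains true at $r=1$.

Put $h(p)=g(p+1)/g(p)$. Then (5) with $n=2$ shows that $h(p)+h(q)$ depends only on $p+q$. So $h$ is affine. It is not constant, since otherwise $M(p+1,q)=M(p,q+1)=M(p,q)$, contradicting (5). As $h$ is positive, $h(p)=b(p-\alpha)$ with $b>0$ and $\alpha\le p_*$. Consequently
$$\omega(p)=\log\frac{g(p)}{b^p\,\Gamma(p-\alpha)}$$
is smooth and $1$-periodic.

By Cauchy–Schwarz, $M(p,p)^2\le M(p+d,p-d)\,M(p-d,p+d)$. By (6), this says that $\log g$ is convex. Hence, for every positive integer $j$,
$$\omega''(p)=\omega''(p+j)\ge-(\log\Gamma)''(p+j-\alpha).$$
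The right side tends to $0$ as $j\to\infty$. So $\omega$ is convex and periodic, and therefore constant.

Put $\theta=\beta-\alpha$. After changing the constants $c_n$ by positive factors,
$$M(p)=c_n\,\frac{\Gamma_\alpha(p)}{\Gamma(|p|+\theta)}.\tag{7}$$

If $\alpha\ge1$, analytic continuation would make $M(p,q)$ unbounded as $p\downarrow\alpha$ with $q$ large. So $\alpha<1$, and (7) extends to $[1,\infty)^n$. Since $M(p,q)$ never vanishes, $\theta>-2$. Substituting (7) in (5) gives
$$\Gamma(1-\alpha)\,c_{n+1}=(\theta+n\alpha)\,c_n,\qquad n\ge2.\tag{8}$$
In particular $\theta+2\alpha\ge0$, so $\beta\ge-\alpha>-1$.

### Step 3. The marginals are Gibbs

Fix any $s\in[0,\varepsilon)$ and $n\ge2$, and let $J=F(s;\cdot)/\Gamma_\alpha$ on $[1,\infty)^n$. By (7) and $(\ast)$ with $k=2$, the function $J(p+q+\beta,r,\dots)$ is symmetric in $p,q,r$ when all the variables exceed $p_*$.

Hence $(\partial_1-\partial_2)J=0$ on an open set, and by analyticity on all of $(1,\infty)^n$. Since $J$ is symmetric and continuous,
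$$F(s;p)=\Gamma_\alpha(p)\,V_{n,s}(|p|),\qquad p\in[1,\infty)^n,\tag{9}$$
for some functions $V_{n,s}$. Taking $s=0$ shows that $\mu$ is $\alpha$-Gibbs.

### Step 4. The index and the erosion

Divide (4), at $s=s_0$, by $\Gamma_\alpha(p,q)$. By (7) and (9), the left side and the last term become functions of $p+q$. The other two terms become
$$-\big(K(p)+K(q)\big)V_{2,s_0}(p+q+\beta),\qquad\text{where } K(p)=\kappa(p)\frac{\Gamma(p+\theta)}{\Gamma(p-\alpha)}.$$
Since $V_{2,s_0}>0$, the function $K$ is affine on $(p_*,\infty)$.

From its definition, $\kappa$ is continuous on $[1,\infty)$, analytic on $(1,\infty)$ and strictly concave. It also satisfies
$$\kappa(1)=c,\qquad \lim_{p\to\infty}\frac{\kappa(p)}p=c,\qquad\kappa(p+1)-\kappa(p)=c+M(p,1).\tag{10}$$
By analytic continuation, there are constants $a_0,a_1$ with
$$\kappa(p)=(a_1p+a_0)\frac{\Gamma(p-\alpha)}{\Gamma(p+\theta)},\qquad p\ge1.$$

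If $\beta=0$ then $\kappa$ is affine, which is impossible. So $\beta\neq0$. As $p\to\infty$,
$$\kappa(p)/p\sim(a_1+a_0/p)\,p^{-\beta}.$$
Because $\beta>-1$ and $\beta\ne0$, the only possible finite limit is zero. Hence $c=0$.

The last identity in (10) now reads
$$a_1(p-\alpha)-\beta(a_1p+a_0)=c_2\Gamma(1-\alpha)\qquad\text{for all large }p.$$
Therefore $a_1(1-\beta)=0$, and there are two cases.

- **$\beta=1$.** Then $\theta=1-\alpha$, and the factor in (8) is $1+(n-1)\alpha$. If $\alpha<0$, this factor must vanish before it becomes negative, because $c_2>0$ and all $c_n\ge0$. So $\alpha\in\mathcal A$.
- **$\beta\ne1$.** Then $a_1=0$ and $a_0\ne0$. From $\kappa(1)=0$ we get $1/\Gamma(1+\theta)=0$. Since $\theta>-2$, this forces $\theta=-1$. So $\beta=\alpha-1$, and $\theta+2\alpha\ge0$ gives $\alpha\ge\frac12$.

### Step 5. The dislocation measure

The values $M(p)$ at integer vectors with $n\ge2$ determine $\nu$. Indeed, they determine the integrals of all products of power sums against the finite measure $m_{1,1}\,d\nu$, and $m_{1,1}>0$ holds $\nu$-almost everywhere. So it suffices to check that $D_\alpha$ and $\nu_\alpha$ satisfy (7) and (8).

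For $D_\alpha$, with $\theta=1-\alpha$, this is the Ewens–Pitman formula [17, Theorem 3.2]:
$$\int m_p\,dD_\alpha=\frac{\Gamma(\theta+1)\prod_{i=1}^{n-1}(\theta+i\alpha)}{\Gamma(1-\alpha)^n}\cdot\frac{\Gamma_\alpha(p)}{\Gamma(|p|+\theta)}.$$
For $\nu_{1/2}$ it is the beta integral, with $c_n=0$ for $n\ge3$. For $\alpha>\frac12$, write
$$T^{1-|p|}=\frac1{\Gamma(|p|-1)}\int_0^\infty\lambda^{|p|-2}e^{-\lambda T}d\lambda$$
and apply the Palm formula to the jumps. This gives
$$\int m_p\,d\nu_\alpha=\frac{\alpha^{n-1}\Gamma(n-1/\alpha)}{\Gamma(1-\alpha)^n}\cdot\frac{\Gamma_\alpha(p)}{\Gamma(|p|-1)},$$
which satisfies (7) and (8) with $\theta=-1$. This proves (c). ∎

## 4. An identity for the fragmentations of type (I)

For $\alpha\in\mathcal A$ and $b>0$, put
$$\Lambda_b(dx)=\frac{b^{-\alpha}x^{-1-\alpha}e^{-bx}}{\Gamma(1-\alpha)}\,dx,\qquad \phi_\alpha(\lambda)=\int(1-e^{-\lambda x})\,\Lambda_1(dx)=\frac{(1+\lambda)^\alpha-1}{\alpha},$$
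with $\phi_0(\lambda)=\log(1+\lambda)$. The measure $\Lambda_b$ is the image of $\Lambda_1$ under $x\mapsto x/b$. A direct calculation gives $\lambda\phi_\alpha'(\lambda)=\Psi_\alpha(\phi_\alpha(\lambda))$. Hence
$$U_t(v)=\phi_\alpha\big(e^t\phi_\alpha^{-1}(v)\big),\qquad 0\le v<\phi_\alpha(\infty),\tag{11}$$
solves $\partial_tU_t=\Psi_\alpha(U_t)$ with $U_0(v)=v$.

We use the following result of Pitman and Yor [18, Proposition 21]. For $\alpha=0$ it is the usual construction of $\mathrm{PD}(0,\theta)$.

**(PY)** *Let $0\le\alpha<1$ and $\theta>0$. Let $\zeta$ be gamma with shape $\theta/\alpha$ and scale $\alpha$, or $\zeta=\theta$ if $\alpha=0$. The atoms of a Poisson measure with intensity $\zeta\Lambda_b$ have a sum which is gamma with shape $\theta$ and rate $b$. This sum is independent of the normalized ranked atoms, which have law $\mathrm{PD}(\alpha,\theta)$.*

Let $\eta$ have law $D_\alpha$, and let $\gamma$ be an independent gamma variable with shape $1-\alpha$ and rate $b$. For measurable $h:(0,\infty)\to[0,1]$ with $v=\int(1-h)\,d\Lambda_b<\infty$,
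$$E\prod_ih(\gamma\eta_i)=(1+\alpha v)^{1-1/\alpha}.\tag{12}$$
Products run over positive masses, and the right side means $e^{-v}$ when $\alpha=0$. For $\alpha\ge0$, (12) follows from (PY) with $\theta=1-\alpha$. For $\alpha=-1/k$, it holds because the $\gamma\eta_i$ are the ranked values of $k+1$ independent variables with law $\Lambda_b/k$.

**Proposition 3.** *Let $(\beta,c,\nu)=(1,0,D_\alpha)$. Let $h:(0,\infty)\to[0,1]$ be measurable with $1-h(x)\le Cx$. Then, for $b>0$ and $r\ge0$,*
$$\int\Big(1-E_x\prod_ih(X_i(r))\Big)\Lambda_b(dx)=U_{\log(1+r/b)}\Big(\int(1-h)\,d\Lambda_{b+r}\Big).\tag{13}$$

*Proof.* Let $h_w(x)=E_x\prod_ih(X_i(w))$. Then $1-h_w(x)\le Cx$. Conditioning on the first dislocation gives
$$\partial_wh_w(x)=x\Big(E\prod_ih_w(x\eta_i)-h_w(x)\Big).$$
For $0\le w\le r$, put $b_w=b+r-w$ and $v(w)=\int(1-h_w)\,d\Lambda_{b_w}$.

We may differentiate $b_w^\alpha v(w)$ under the integral sign, since $|\partial_wh_w(x)|\le x$. Using (12),
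$$\frac{d}{dw}\big(b_w^\alpha v(w)\big)=\int_0^\infty\Big(1-E\prod_ih_w(x\eta_i)\Big)\frac{x^{-\alpha}e^{-b_wx}}{\Gamma(1-\alpha)}\,dx=b_w^{\alpha-1}\Big(1-(1+\alpha v(w))^{1-1/\alpha}\Big).$$
Equivalently, $b_wv'(w)=\Psi_\alpha(v(w))$. In the time variable $\log((b+r)/b_w)$, this is the equation solved by (11). Evaluating at $w=r$ gives (13). ∎

## 5. Proof of Theorem B: sufficiency

Assume (c). Multiplying $\nu$ by a constant only rescales time, so we may normalize it as convenient.

**Lemma 4.** *Let $\delta=1$ in case (I) and $\delta=0$ in case (II). There are finite constants $w_n(\lambda,u)$ such that, for $\lambda,u>0$ and $p\in(1,\infty)^n$,*
$$\int_0^\infty f(x,u;p)\,x^{-1-\alpha}e^{-\lambda x}\,dx=w_n(\lambda,u)\,\Gamma_\alpha(p)\,(\lambda+\delta u)^{-|p|}.$$

*Proof.* The left side is finite because $f(x,u;p)\le x^{|p|}$.

*Case (I).* In (13), take $b=\lambda$, $r=u$ and $h(x)=1-\sum_j\epsilon_j\min(x^{p_j},L)$, with small $\epsilon_j\ge0$. Apply $\partial_{\epsilon_1}\cdots\partial_{\epsilon_n}$ at $\epsilon=0$. This is justified because derivatives of order $l\ge1$ of the product are $O(x^l)$. Letting $L\to\infty$,
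$$\int f(x,u;p)\,\Lambda_\lambda(dx)=(-1)^{n-1}U^{(n)}_{\log(1+u/\lambda)}(0)\prod_j\int x^{p_j}\Lambda_{\lambda+u}(dx).$$
The $j$th integral on the right is $\Gamma(p_j-\alpha)(\lambda+u)^{-p_j}/\Gamma(1-\alpha)$.

*Case (II).* Let $\mathbf n$ be the excursion measure of the height process with branching mechanism $\lambda^{1/\alpha}$, and let $\sigma$ be the duration of the excursion. We use three known facts.

- The law of the duration is $\mathbf n(\sigma\in dx)=\alpha x^{-1-\alpha}dx/\Gamma(1-\alpha)$.
- Given $\sigma=x$, the lengths of the excursions above level $u$, as $u$ varies, form the fragmentation (II) under $P_x$ ([2, Section 4]; [15, Proposition 1 and Theorem 1]).
- Given the part of the excursion below level $u$, the excursions above $u$ form a Poisson measure with intensity $\ell_u\mathbf n$, where $\ell_u$ is the total local time at $u$ [7].

Let $\sigma_u$ be the time spent at or below level $u$. The Palm formula gives
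$$\mathbf n\big[e^{-\lambda\sigma}m_p(X(u))\big]=\mathbf n\big[\ell_u^ne^{-\lambda\sigma_u-\lambda^\alpha\ell_u}\big]\prod_j\mathbf n\big[\sigma^{p_j}e^{-\lambda\sigma}\big].$$
The $j$th factor of the product is $\alpha\Gamma(p_j-\alpha)\lambda^{\alpha-p_j}/\Gamma(1-\alpha)$. ∎

For $k\ge1$, consider the finite measure
$$\mu_k=\int\mu(dx)\sum_{i_1,\dots,i_k\text{ distinct}}x_{i_1}\cdots x_{i_k}\,\delta_{(x_{i_1},\dots,x_{i_k})}.$$
Let $\bar\mu_k$ be its image under $z\mapsto z_1+\dots+z_k$. We claim that $\mu_k$ is the mixture, over $\bar\mu_k(dy)$, of the laws of $y$ times a Dirichlet$(1-\alpha,\dots,1-\alpha)$ vector.

Indeed, for both measures and integer $p$, the integral of $\prod_j z_j^{p_j-1}$ is $\Gamma_\alpha(p)$ times a function of $|p|$. The two measures agree on all powers of $z_1+\dots+z_k$, so these two functions coincide. Moments determine measures with bounded support, which proves the claim.

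Let $p\in(1,\infty)^n$ and $\chi_B(x)=f(x,u;p_B)\,x^{-1-\alpha}$. By the claim and (1),
$$C^{0,u}_\rho(p)=\frac{\Gamma(k(1-\alpha))}{\Gamma(1-\alpha)^k}\int y^{1-k(1-\alpha)}\,(\chi_{B_1}*\dots*\chi_{B_k})(y)\,\bar\mu_k(dy).$$

Each $\chi_B$ is continuous on $(0,\infty)$, because $X$ is continuous in probability and $m_{p_B}$ is continuous on $\mathcal S$. Also $\chi_B(x)\le x^{|p_B|-1-\alpha}$. So the convolution is continuous on $(0,\infty)$. By Lemma 4, its Laplace transform is
$$\Gamma_\alpha(p)\,(\lambda+\delta u)^{-|p|}\prod_lw_{\#B_l}(\lambda,u).$$

By uniqueness of Laplace transforms, $C_\rho^{0,u}(p)/\Gamma_\alpha(p)$ depends on $p$ only through $|p|$. This extends by continuity to $[1,\infty)^n$. In particular $C_\rho^{0,u}$ is symmetric.

Summing over $\rho$ shows that the law of $X(u)$ is again $\alpha$-Gibbs. By the Markov property, every $C_\rho^{s,t}$ is therefore symmetric. Lemma 1 gives (a). ∎

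## 6. Proof of Theorem A

Here $m=\Psi_\alpha'(0)=1$. By (11), the Laplace exponent of $W_s$ is
$$\lim_{t\to\infty}U_{t-s}(\lambda e^{-t})=\phi_\alpha(\lambda e^{-s}).$$
So $W_s$ has no drift and has Lévy measure $\Lambda_{e^s}$. In particular $\sum_iG_i(s)=W$.

Fix $s<t$. To each individual $y$ at time $s$, attach its *family*: the ranked jumps of $W_t$ located at descendants of $y$. The sum of the family is the jump of $W_s$ at $y$.

The subordinators $S_{s,t}$ and $W_t$ are independent. Hence the point process of nonempty families has stationary independent increments in $y$. It is therefore Poisson, with some intensity $dy\otimes\mathcal N_{s,t}$.

Take $h$ as in Proposition 3, and compute the expected product of $h$ over the jumps of $W_t$ on $[0,S_{s,t}(1)]$. Using first the Poisson process of families, and then conditioning on $S_{s,t}(1)$, gives
$$\int\Big(1-\prod_ih(x_i)\Big)\mathcal N_{s,t}(dx)=U_{t-s}\Big(\int(1-h)\,d\Lambda_{e^t}\Big).\tag{14}$$
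By Proposition 3 with $b=e^s$ and $r=e^t-e^s$, the measure
$$\mathcal N'_{s,t}=\int\Lambda_{e^s}(dx)\,P_x\big(X(e^t-e^s)\in\cdot\big)$$
also satisfies (14), where $X$ has characteristics $(1,0,D_\alpha)$.

Apply (14) to $h(x)e^{-x}$ and to $h(x)$, and subtract. This shows that $\mathcal N_{s,t}$ and $\mathcal N'_{s,t}$, weighted by $1-e^{-\sum x_i}$, are finite measures with the same Laplace functional. So $\mathcal N_{s,t}=\mathcal N'_{s,t}$.

By the marking theorem, the families are independent given $W_s$, and the family of a jump of size $x$ has the law of $X(e^t-e^s)$ under $P_x$. This remains true if we also condition on $Y_0$ and on the flow before time $s$, which are independent of these objects. That information, together with $W_s$, determines $G$ at times up to $s$.

Hence $r\mapsto G(\log(1+r))$ is the fragmentation with characteristics $(1,0,D_\alpha)$ started from $G(0)$. Since $W$ is a function of $G(0)$, conditioning on $W=w$ changes only the initial law. With total mass $w$, this fragmentation splits a size-biased fragment at constant rate $w$. This proves part 1. Part 2 is (PY) with $b=1$.

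For part 3, the law of large numbers for Poisson measures gives, almost surely for each $t$,
$$e^{-\alpha t}Y_t=\lim_{\epsilon\downarrow0}\,\alpha\Gamma(1-\alpha)\,\epsilon^\alpha\,\#\{i:G_i(t)>\epsilon\}.$$
By (PY), the same functional of a $D_\alpha$ sample is finite and positive. Along the fragmentation, the functional is therefore constant between dislocations and increases strictly at each one.

This step process and $r\mapsto(1+r)^{-\alpha}Y_{\log(1+r)}$ are both right-continuous. They have the same finite-dimensional laws, jointly with the total mass. So their jump times have the same conditional law, which is that of a Poisson process of rate $W$. ∎

## 7. Proof of Theorem C

For a CSBP, let $\Phi$ be the Laplace exponent of $W_0$. For a Galton–Watson process with branching rate $\varrho$ and offspring generating function $Q$, put
$$\Phi(\lambda)=1-Ee^{-\lambda W},\qquad \Psi(v)=\varrho\,\big(1-v-Q(1-v)\big),\qquad U_t(v)=1-E(1-v)^{Y_t}.$$
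In both cases $\partial_tU_t=\Psi(U_t)$ and $\Phi(e^{mt}\lambda)=U_t(\Phi(\lambda))$. Hence
$$\Psi(\Phi(\lambda))=m\lambda\Phi'(\lambda).\tag{15}$$

The function $\Phi$ has no drift term. Otherwise (15) would give $\Psi(v)/v\to m=\Psi'(0)$ as $v\to\infty$. The concave function $\Psi$ would then be linear, and $Y$ deterministic. So
$$\Phi(\lambda)=\int(1-e^{-\lambda x})\,\Lambda(dx),\qquad \int x\,\Lambda(dx)=1,$$
and $\sum_iG_i(t)=W$ for each $t$.

**Necessity.** Suppose $G\circ\tau$ is a self-similar fragmentation. Its mass is constant, so $c=0$ and $\nu$ is conservative. For every $\epsilon>0$,
$$E\sum_iG_i(t)\mathbf 1_{\{G_i(t)>\epsilon\}}=Y_0\int_{x>\epsilon e^{mt}}x\,\Lambda(dx)\longrightarrow0\qquad(t\to\infty).$$
So $G$ is not constant, and $\nu\ne0$.

Given the population up to time $t$, the masses in $G(t)$ are attached to its individuals exchangeably. Thus $G$ is neutral. This remains true conditionally on $W\le w$, since $W$ is a function of $G(t)$ for every $t$.

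Apply Theorem B to the conditioned process divided by $w$. Case (I) holds, with an $\alpha\in\mathcal A$ determined by $\nu$. By (9),
$$E[m_{p,q}(G(1));W\le w]\,/\,\Gamma_\alpha(p,q)$$
is a function of $p+q$. This is trivially true as well when $P(0<W\le w)=0$. Integrating against $e^{-w}dw$, the same holds for $E[m_{p,q}(G(1))e^{-W}]/\Gamma_\alpha(p,q)$.

On the other hand, independence in the discrete case, and the Palm formula in the continuous case, give
$$E[m_{p,q}(G(1))e^{-W}]=C'\,I(p)I(q),\qquad I(p)=\int(e^{-m}x)^p\exp(-e^{-m}x)\,\Lambda(dx),$$
with $C'>0$. So $\log(I(p)/\Gamma(p-\alpha))$ is affine in $p$.

Gamma laws are determined by their moments. Hence $\Lambda(dx)$ is a multiple of $x^{-1-\alpha}e^{-bx}dx$ for some real $b$. The condition $\int x\,d\Lambda=1$ forces $b>0$ and $\Lambda=b\Lambda_b$. Then $\Phi(\lambda)=b\phi_\alpha(\lambda/b)$, and (15) gives
$$\Psi(v)=mb\,\Psi_\alpha(v/b).\tag{16}$$
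This holds first for small $v>0$, and then throughout by analyticity.

Suppose $Y$ is a CSBP. If $\alpha\ge0$, (16) is a rescaling of $\Psi_\alpha$. If $\alpha=-1/k$, then $\Psi$ is a polynomial of degree $k+1$. Branching mechanisms are $O(v^2)$ at infinity, so $k=1$ and $Y$ is a Feller diffusion.

Suppose $Y$ is a Galton–Watson process. Then $\Lambda$ is finite, so $\alpha=-1/k$. With $q=P(W=0)=1-bk$, equation (16) says that $Q(z)-z$ is a positive multiple of
$$(z-q)^{k+1}-(1-q)^k(z-q).$$
If $k=1$, this is a linear birth-and-death process. If $k\ge2$, the coefficient of $z^k$ must be nonnegative. So $q=0$, and $Y$ is a Yule process with $k+1$ children.

**Sufficiency.** Each listed process satisfies (16) for some $\alpha\in\mathcal A$ and $b>0$. Rescaling (11) gives $\Lambda=b\Lambda_b$. The proof of Theorem A then applies with $\Lambda_{e^s}$ replaced by $b\Lambda_{be^{ms}}$.

In the discrete case, $\mathcal N_{s,t}$ is the law of the family of one individual, restricted to nonempty families. The analogue of (14), and the independence of the families, come directly from the branching property.

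We conclude that $G(m^{-1}\log(1+r/b))$, $r\ge0$, is the self-similar fragmentation with characteristics $(1,0,D_\alpha)$. ∎
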